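\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\arc}{\mathcal{A}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\dbar}{\overline{d}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp cusp estimates for fibered $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a pseudo-Anosov map of a surface $F$ that fixes a puncture $p$, and let $\dbar$ be its stable translation distance in the arc complex $\arc(F,p)$. Futer and Schleimer showed that the area and height of the corresponding maximal cusp of the mapping torus are comparable to $\dbar$, with lower bounds of order $\dbar/\chi(F)^4$.

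We prove that the area and height are both at least $\dbar/(72\,|\chi(F)|)$. Examples show that this estimate, and the upper bounds of Futer and Schleimer, are optimal up to universal constant factors. We also improve the corresponding estimates for quasi-Fuchsian manifolds and for covers of arc complexes.
\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic metric on a mapping torus is determined by the monodromy, and several of its features can be read from the action of the monodromy on complexes of curves and arcs. The constants in such comparisons depend on the fiber. Even when they are explicit, their true rate of growth is seldom known. In this paper we find that rate for the comparison between cusp geometry and the arc complex.

\subsection{Cusp area from the arc complex}

Let $F$ be a connected, orientable surface of finite type, with $\chi(F)<0$ and with a preferred puncture $p$. The vertices of the \emph{arc complex} $\arc(F,p)$ are the isotopy classes of essential embedded arcs between punctures, with at least one end at $p$. Its simplices are sets of disjoint arcs. We write $d$ for distance in the $1$--skeleton. A mapping class $\psi$ fixing $p$ has \emph{stable translation distance}
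\[
\dbar_\arc(\psi)=\lim_{k\to\infty} d(a,\psi^k a)/k .
\]

Suppose that $\varphi\colon F\to F$ is orientation-preserving and pseudo-Anosov, so that the mapping torus $M_\varphi$ is hyperbolic. Let $C\subset M_\varphi$ be the maximal cusp corresponding to $p$. A loop in $F$ about $p$ determines the \emph{longitude} of the flat torus $\bdy C$. We write $\lambda$ for its length, and set
\[
\height(\bdy C)=\area(\bdy C)/\lambda .
\]
Every slope on a maximal cusp has length at least $1$. Combined with \cite[Lemma 4.2]{FS}, this gives
\begin{equation}\label{eq:lambda}
1\le\lambda\le 6\,|\chi(F)|.
\end{equation}

\begin{theorem}[Futer--Schleimer {\cite[Theorem 1.5]{FS}}]\label{thm:FS}
Let $\psi$ be the smallest positive power of $\varphi$ that fixes $p$. Then
\begin{gather*}
\frac{\dbar_\arc(\psi)}{450\,\chi(F)^4}\le\area(\bdy C)\le 9\,\chi(F)^2\,\dbar_\arc(\psi),\\
\frac{\dbar_\arc(\psi)}{536\,\chi(F)^4}\le\height(\bdy C)\le 3\,|\chi(F)|\,\dbar_\arc(\psi).
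\end{gather*}
\end{theorem}

For the once-punctured torus and the four-punctured sphere, better constants are due to Futer, Kalfagianni, and Purcell \cite{FKP}. Aougab, Patel, and Taylor \cite{APT} gave a related comparison for the curve complex, again with polynomial dependence on $\chi(F)$. Strenner \cite{Strenner} studied how translation distance in the arc complex varies over a fibered face. To our knowledge, Theorem~\ref{thm:FS} has not been improved for general $F$, and Aougab's survey \cite[Section 3.5]{Aougab} remarks that it is unclear how sharp it is.

Our main result replaces the fourth power in both lower bounds by the first power.

\begin{theorem}\label{thm:main}
Let $F$ be a surface with a preferred puncture $p$, and let $\varphi\colon F\to F$ be an orientation-preserving pseudo-Anosov map. Let $\psi$ be the smallest positive power of $\varphi$ that fixes $p$. Let $C\subset M_\varphi$ be the maximal cusp corresponding to $p$, with longitude of length $\lambda$. Then
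\[
\area(\bdy C)\ge\frac{\lambda^2\,\dbar_\arc(\psi)}{72\,|\chi(F)|}
\qquad\text{and}\qquad
\height(\bdy C)\ge\frac{\lambda\,\dbar_\arc(\psi)}{72\,|\chi(F)|}.
\]
In particular, the area and height are both at least $\dbar_\arc(\psi)/(72\,|\chi(F)|)$.
\end{theorem}

This improves the lower bounds of Theorem~\ref{thm:FS} for every $F$. The next theorem shows that the dependence on $\chi(F)$ is now optimal in all four inequalities.

\begin{theorem}\label{thm:sharp}
Let $F$ be the once-punctured surface of genus $g$.
\begin{enumerate}
\item For every $g\ge1$, there is a pseudo-Anosov map $\psi$ of $F$ whose maximal cusp satisfies
\[
\area(\bdy C)<\frac{150\,\dbar_\arc(\psi)}{|\chi(F)|}
\qquad\text{and}\qquad
\height(\bdy C)<\frac{30\,\dbar_\arc(\psi)}{|\chi(F)|}.
\]
\item For every odd $g\ge27$, there is a pseudo-Anosov map $\psi$ of $F$ whose maximal cusp satisfies
\[
\area(\bdy C)>\frac{\chi(F)^2\,\dbar_\arc(\psi)}{56}
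\qquad\text{and}\qquad
\height(\bdy C)>\frac{|\chi(F)|\,\dbar_\arc(\psi)}{336}.
\]
\end{enumerate}
\end{theorem}

We do not determine the best numerical constants.

\subsection{Quasi-Fuchsian $3$--manifolds}

Let $N\cong F\times\RR$ be quasi-Fuchsian. The shortest arcs from $p$ to $p$ on the two boundary surfaces of the convex core form simplices $\Delta_\pm(N)$ of $\arc(F,p)$. As in \cite{FS}, let $d_\arc(N,p)$ be the least distance from a vertex of $\Delta_-(N)$ to a vertex of $\Delta_+(N)$.

\begin{theorem}\label{thm:qf}
Let $C\subset N$ be the maximal cusp corresponding to $p$, with longitude of length $\lambda$. Then
\[
\area(\bdy C\cap\core(N))\ \ge\ \height(\bdy C\cap\core(N))\ >\ \frac{\lambda\, d_\arc(N,p)}{72\,|\chi(F)|}-3 .
\]
\end{theorem}

Compared with \cite[Theorem 1.7]{FS}, the multiplicative error again drops from $\chi(F)^4$ to $|\chi(F)|$. The additive error is larger, but universal.

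\subsection{Covers and the arc complex}

Theorem~\ref{thm:qf} limits how much a covering map can contract the arc complex.

\begin{theorem}\label{thm:covers}
Let $\Sigma\to S$ be a covering map of degree $n$ between once-punctured surfaces. Let $a,b$ be essential embedded arcs in $S$, and let $\alpha,\beta$ be lifts of $a,b$ to $\Sigma$. Then
\[
d(\alpha,\beta)>\frac{d(a,b)}{216\,n\,\chi(S)^2}-2 .
\]
\end{theorem}

In \cite[Theorem 1.9]{FS}, the denominator is $4050\,n\,\chi(S)^6$.

\subsection{An outline of the arguments}

Futer and Schleimer sweep the manifold out by surfaces, following Thurston and Canary \cite{Canary}, and select one short arc on each surface. An arc of length $\delta$ outside the cusp gives a horoball of diameter $e^{-\delta}$. Packing the shadows of these horoballs yields an area of order $e^{-2\delta}$ for each arc, and $e^{-\delta}$ may be as small as a constant times $\chi(F)^{-2}$.

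We keep the idea of a sweepout, but change the count. We use all the arcs dual to the Ford domain of each surface, and we credit each arc with an area of order $e^{-\delta}$ rather than $e^{-2\delta}$. This is the area of the disk under its isometric sphere. These disks are not disjoint, so the main problem is to control their overlaps.

The control is combinatorial. The lifts of the chosen arcs form a graph whose vertices are parabolic points. In Sections~\ref{sec:lassos} and~\ref{sec:sparse} we show that any $m$ vertices of this graph span at most $24m$ edges, whatever the surface. The proof assigns an arc to a geodesic ray by following the ray to its first self-intersection, a device that goes back to McShane \cite{McShane}. Proposition~\ref{prop:edge} is an analogue, for this assignment, of Behrstock's inequality for subsurface projections \cite{Behrstock}. We then expand the horoballs far beyond tangency, and integrate the edge count over the manifold.

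Section~\ref{sec:sweepouts} builds the sweepout, using Penner's coordinates \cite{Penner87} in place of cone surfaces. Theorems~\ref{thm:main}, \ref{thm:qf}, and \ref{thm:covers} follow in Sections~\ref{sec:fibered}, \ref{sec:qf}, and \ref{sec:covers}. The examples are in Section~\ref{sec:sharp}. The proof of Theorem~\ref{thm:main} is elementary, while the examples for Theorem~\ref{thm:sharp}(1) rely on the ending lamination theorem.

\section{Lassos and the arc complex}\label{sec:lassos}

From now on, an \emph{arc} is a vertex of $\arc(F,p)$ with both ends at $p$, unless stated otherwise. Fix a finite-area hyperbolic structure $F=\HH^2/\Gamma$, and represent arcs by geodesics. Let $P\subset\bdy\HH^2$ be the set of parabolic points lying over $p$. A lift of an arc is a geodesic $a=[v,w]$ with $v,w\in P$. In this section we write $\bar a$ for its image in $F$.

Fix $\xi\in\bdy\HH^2$ so that geodesics ending at $\xi$ have dense image in the unit tangent bundle of $F$. No nontrivial element of $\Gamma$ fixes $\xi$. For $v\in P$, let $\rho_v$ be the geodesic from $v$ to $\xi$.

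\begin{define}
The \emph{lasso} $L_v$ is the image of $\rho_v$ in $F$, stopped the first time it meets itself. It consists of an embedded stem, running from $p$ to a \emph{junction}, and an embedded loop. Let $\alpha_v$ be the arc in the frontier of a regular neighborhood of $L_v$. It runs along the stem, around the loop, and back.
\end{define}

If $h\in\Gamma$ represents the loop, then $\alpha_v$ lifts to $[v,hv]$. Since $h\rho_v$ crosses $\rho_v$, we have $hv\ne v$. Thus $\alpha_v$ is essential. When counting crossings with a lasso, a crossing at the junction counts twice.

\begin{lemma}\label{lem:lasso}
If $L_v$ crosses an arc $\bar a$ exactly $i$ times, where $i\le1$, then $d(\alpha_v,\bar a)\le i+1$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. For $i=1$, follow $L_v$ from $p$ to the crossing, and then follow $\bar a$ back to $p$. If we have passed the junction, turn toward the side of the ray opposite to the side from which the loop returns. The resulting path is embedded. It is essential, since it lifts to two rays on distinct geodesics issuing from one point. Pushing it toward the inside of its corner makes it disjoint from $L_v$ and from $\bar a$.
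\end{proof}

Fix an arc $\bar a$. A \emph{region} is a component $\Omega$ of the complement of the lifts of $\bar a$. It is convex, and its \emph{sides} are lifts of $\bar a$. Each side $s$ cuts off a closed interval $I(s)\subset\bdy\HH^2$ from $\Omega$. The \emph{exit side} of $\Omega$ is the side with $\xi\in I(s)$. If $v$ is a vertex of $\Omega$, then $\rho_v$ enters $\Omega$ unless $v$ is an endpoint of the exit side.

We use three simple facts. The lifts of $\bar a$ at a point of $P$ alternate between the two ends of $\bar a$. A nontrivial element of $\Gamma$ preserves no lift. A nontrivial element that preserves $\Omega$ fixes no vertex of $\Omega$.

\begin{lemma}\label{lem:region}
Suppose that $v$ is a vertex of a region $\Omega$, and $\rho_v$ enters $\Omega$. If $h\in\Gamma$ preserves $\Omega$ and $h\rho_v$ crosses $\rho_v$, then $L_v$ is disjoint from $\bar a$.
\end{lemma}

\begin{proof}
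The two geodesics start at vertices of $\Omega$ and leave it through different sides. Hence they cross in $\Omega$, and $\rho_v\cap\Omega$ does not embed in $F$.
\end{proof}

\begin{prop}\label{prop:edge}
Let $a=[v,w]$ be a lift of an arc. Then $d(\alpha_v,\bar a)\le1$ or $d(\alpha_w,\bar a)\le1$.
\end{prop}

\begin{proof}
Let $\Omega$ be the region adjacent to $a$ on the side facing $\xi$. Its exit side is $ga$, for some $g\ne1$.

\emph{Case 1: $g\Omega=\Omega$.} The sides $a,ga,g^2a$ are distinct. Orient the circle so that $I(a),I(ga),I(g^2a)$ occur in this cyclic order, and name the endpoints of $a$ so that $v$ is the initial point of $I(a)$. Then $v$ is not an endpoint of $ga$, so $\rho_v$ enters $\Omega$. The points $v,gv,\xi,g\xi$ are distinct and occur in this cyclic order. Thus $g\rho_v$ crosses $\rho_v$, and Lemmas~\ref{lem:region} and~\ref{lem:lasso} apply.

\emph{Case 2: $g\Omega\ne\Omega$.} Now $g$ maps the half-plane bounded by $a$ and containing $\Omega$ into itself. It fixes neither $v$ nor $w$, because consecutive lifts at a point of $P$ represent different ends of $\bar a$. So $g$ is hyperbolic, its axis crosses $a$, and $v,w,gw,gv$ are the vertices of an ideal quadrilateral $Q\subset\overline\Omega$, in cyclic order. Both $\rho_v$ and $\rho_w$ enter $\Omega$.

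Suppose that $hQ$ overlaps the interior of $Q$, for some $h\ne1$. Then $h\Omega=\Omega$, so $h\ne g^{\pm1}$, and the sides $a,ga,ha,hga$ are distinct. The overlap forces the pair $\{ha,hga\}$ to link the pair $\{a,ga\}$. Since $hv\ne v$, it follows that $h\rho_v$ crosses $\rho_v$. We finish as in Case 1.

Otherwise, the interior of the convex set $U=\bigcup_{n\in\ZZ}g^nQ$ projects to an embedded annulus in $F$. After exchanging $v$ and $w$ if needed, $\xi$ lies behind a side $[g^nv,g^{n+1}v]$ of $U$, with $n\ge1$. Then $v,gv,\xi,g\xi$ are in cyclic order, so $g\rho_v$ crosses $\rho_v$. The crossing lies in $U$, since the two geodesics leave $U$ through different sides. Hence $L_v$ lies in the annulus, and its embedded loop represents $g^{\pm1}$. So $\alpha_v$ is the image of $[v,gv]$, which lies in $\overline\Omega$ and crosses no lift of $\bar a$.
\end{proof}

We also need a version for two lifts with a common endpoint.

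\begin{prop}\label{prop:star}
Let $a=[w,v]$ and $c=[w,u]$ be distinct lifts of disjoint or equal arcs. Suppose that $w,v,u,\xi$ occur in this cyclic order, for one orientation of the circle. Then $d(\alpha_v,\bar a)\le2$ or $d(\alpha_u,\bar a)\le2$.
\end{prop}

\begin{proof}
Work in the upper half-plane, with $w=\infty$. After a reflection, $v<u<\xi$. Let $\Omega$ be the region for $\bar a$ lying immediately to the right of $a$, and let $ga$ be its exit side. Since $ga$ does not cross $c$, it does not end at $v$. So $\rho_v$ enters $\Omega$. By Lemma~\ref{lem:lasso}, we may assume that
\begin{equation}\label{eq:twice}
L_v \text{ crosses } \bar a \text{ at least twice.}
\end{equation}

We begin with an observation. Let $[x,\infty]$ and $[y,\infty]$ be consecutive vertical lifts of some arc, with $x<y$. They represent different ends, so there is an $f\in\Gamma$ with $f(x)=\infty$ and $f(\infty)=y$. It has the form $f(z)=y-\kappa/(z-x)$, with $\kappa>0$. The lift $[y,f(y)]$ does not cross $[x,\infty]$, so $\kappa\le(y-x)^2$. Therefore
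\begin{equation}\label{eq:pingpong}
x<f(z)<y\quad\text{for } z>y,\qquad\quad x<f^{-1}(z)<y\quad\text{for } z<x .
\end{equation}

\emph{Step 1: no vertical lift of $\bar a$ lies between $a$ and $\rho_w$.} Otherwise, let $[y,\infty]$ be the leftmost one, and take $f$ as above with $x=v$. It maps the right side of $a$ to the left side of $[y,\infty]$, so it preserves $\Omega$. By \eqref{eq:pingpong}, the vertical geodesic $f\rho_v=[\infty,f(\xi)]$ crosses $\rho_v$. Lemma~\ref{lem:region} now contradicts \eqref{eq:twice}.

It follows that $\bar c\ne\bar a$ and $c\subset\Omega$.

\emph{Step 2: the case where no vertical lift of $\bar c$ lies between $a$ and $c$.} Here $b=[v,u]$ is obtained by sliding an end of $\bar a$ along $\bar c$, through a corner that contains no other end of either arc. Thus $b$ is a lift of an embedded arc with $d(\bar b,\bar a)\le1$. Proposition~\ref{prop:edge}, applied to $b$, gives the conclusion.

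\emph{Step 3: the remaining case.} There is a lift $c'=[x,\infty]$ of $\bar c$ with $v<x<u$. It is unique. Indeed, three consecutive vertical lifts of $\bar c$ span a full period of the stabilizer of $\infty$, and would enclose a lift of $\bar a$, contrary to Step 1. The ideal triangle $T$ with vertices $v,x,\infty$ lies in $\overline\Omega$.

Take $f$ as above, with $f(x)=\infty$ and $f(\infty)=u$. It maps $c'$ to $c$, so it preserves $\Omega$. The formula for $f$ gives $f^{-1}(\xi)<x$, and \eqref{eq:pingpong} gives $x<f^{-1}(v)<u$. If $f^{-1}(\xi)<v$, then $f^{-1}\rho_v$ crosses $\rho_v$, and Lemma~\ref{lem:region} contradicts \eqref{eq:twice}. Hence
\begin{equation}\label{eq:between}
v<f^{-1}(\xi)<x .
\end{equation}
So $f^{-1}\rho_u$ is a vertical geodesic between $a$ and $c'$.

No vertical lift of $\bar a$ or $\bar c$ lies between $f^{-1}\rho_u$ and $c'$. Applying $f$, no such lift joins $u$ to a real number greater than $\xi$. Now consider a lift of $\bar a$ or $\bar c$ that crosses $\rho_v$, other than $c$ and $c'$. It crosses neither $a$ nor $c$. By what we have shown, one of its endpoints lies strictly between $u$ and $\xi$, and the other is greater than $\xi$ or equal to $\infty$. Thus
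\begin{equation}\label{eq:both}
\text{a lift of $\bar a$ or $\bar c$ crossing $\rho_v$, other than $c$ and $c'$, crosses $\rho_u$.}
\end{equation}

Let $\Theta\subset T$ be the triangle bounded by $a$, $c'$, and $\rho_v$. The geodesic $g^{-1}\rho_v$ crosses $a$, and $a$ is the first lift of $\bar a$ that it crosses. So it passes through $\Theta$, and does so before its second crossing with a lift of $\bar a$. The side of $\Theta$ along $\rho_v$ comes before the first crossing of $\rho_v$. By \eqref{eq:twice}, these two segments are disjoint. Hence $g^{-1}\rho_v$ crosses $c'$.

In particular $g^{-1}(\xi)$ does not lie between $v$ and $x$, so $g\ne f$ by \eqref{eq:between}. Thus $ga$ and $gc'$ both cross $\rho_v$, and $gc'$ is neither $c$ nor $c'$. By \eqref{eq:both}, they both cross $\rho_u$. So $g^{-1}\rho_u$ crosses $a$ and $c'$, and therefore crosses $f^{-1}\rho_u$ at a point $q\in T$.

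On $f^{-1}\rho_u$, the point $q$ comes before every crossing with a lift of $\bar a$. On $g^{-1}\rho_u$, the first crossing is with $a$, because $u$ is a vertex of $\Omega$. A segment in $T$ joins that crossing to $q$, so $q$ comes before the second crossing. Hence $L_u$ crosses $\bar a$ at most once, and Lemma~\ref{lem:lasso} gives $d(\alpha_u,\bar a)\le2$.
\end{proof}

\section{Sparse graphs and overlapping horoballs}\label{sec:sparse}

\begin{define}
A sequence $\sigma_0,\dots,\sigma_{k-1}$ of simplices of arcs is \emph{graded} if there is an arc $a_0$ such that every arc of $\sigma_j$ has distance $j$ or $j+1$ from $a_0$. The \emph{graph} of the sequence has vertex set $P$. For each $j$, it has one \emph{edge of level $j$} for each lift of each arc of $\sigma_j$.
\end{define}

\begin{theorem}\label{thm:sparse}
In the graph of a graded sequence, every finite set $V\subset P$ spans at most $24\,|V|$ edges.
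\end{theorem}

\begin{proof}
Call $v\in V$ \emph{active at level $j$} if
\[
j-2\le d(a_0,\alpha_v)\le j+3 .
\]
This holds whenever $\alpha_v$ is within distance $2$ of an arc of $\sigma_j$. Each vertex is active at no more than six levels. Let $m_j$ be the number of vertices active at level $j$, and consider the edges of level $j$ spanned by $V$.

By Proposition~\ref{prop:edge}, each such edge has an active endpoint. The edges with two active endpoints are non-crossing chords on $m_j$ points of a circle, so there are at most $2m_j$ of them. By Proposition~\ref{prop:star}, a vertex $w$ has at most one inactive neighbor on each side of $\rho_w$. So at most $2m_j$ edges have an inactive endpoint. The total number of edges is at most $4\sum_j m_j\le24\,|V|$.
\end{proof}

We now pass to dimension three. Let $N=\HH^3/\Gamma$ be given by a discrete, faithful representation of $\Gamma$ that sends peripheral elements to parabolics. Let $C\subset N$ be a horocusp at $p$ with embedded interior, whose longitude has length $\lambda$. It lifts to horoballs $H_v$, indexed by $v\in P$. For an arc $a$ with lift $[v,w]$, and for a simplex $\sigma$ of arcs, define
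\[
r(a)=e^{-\operatorname{dist}(H_v,H_w)/2}\le1,
\qquad
W(\sigma)=\sum_{a\in\sigma}r(a)^2 .
\]

Use upper half-space coordinates $(\zeta,z)\in\CC\times\RR_+$, in which one of the horoballs is $H_\infty=\{z\ge1\}$, with stabilizer generated by $\zeta\mapsto\zeta+\lambda$. Each end of an arc $a$ corresponds to an orbit of horoballs $H_w$ of Euclidean diameter $r(a)^2$. We identify $w$ with the point of $\CC$ where $H_w$ is based, and call $\operatorname{Im}w$ the \emph{height} of that end.

\begin{prop}\label{prop:area}
Let $\sigma_0,\dots,\sigma_{k-1}$ be a graded sequence. Suppose that the heights of all ends of its arcs lie in an interval of length $h$. Then
\[
\pi\sum_j W(\sigma_j)\le 12\,\lambda\left(h+\tfrac83\right).
\]
\end{prop}

\begin{proof}
For $s>1$, let $H_v^s$ be the $(\log s)$--neighborhood of $H_v$. For $x\in\HH^3$, let $e(x)$ be the number of edges $[v,w]$ of the graph with $x\in H_v^s\cap H_w^s$. Let $m(x)$ be the number of vertices incident to these edges. Both numbers are finite and $\Gamma$--invariant. Theorem~\ref{thm:sparse} gives $e\le24m$. We integrate this inequality over $N$.

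The group $\Gamma$ acts freely on the edges. So $\int_N e$ is the sum, over all $j$ and all $a\in\sigma_j$, of the volume of $H_\infty^s\cap H_w^s$, where $[\infty,w]$ is one lift of $a$. Here $H^s_\infty=\{z\ge1/s\}$, and $H_w^s$ is a Euclidean ball of diameter $sr^2$, with $r=r(a)$. For large $s$, the volume is
\[
\int_{1/s}^{sr^2}\pi z\,(sr^2-z)\,\frac{dz}{z^3}=\pi\left(s^2r^2-1-\log(s^2r^2)\right).
\]
Therefore $s^{-2}\int_N e\to\pi\sum_jW(\sigma_j)$ as $s\to\infty$.

The group $\Gamma$ acts transitively on $P$. So $\int_N m=\vol(E/\lambda\ZZ)$, where $E$ is the set of points of $H_\infty^s$ that lie in $H_w^s$ for some neighbor $w$ of $\infty$. A point $(\zeta,z)\in H_w^s$ satisfies $|\zeta-w|^2\le sr^2z\le sz$. Hence, if $(\zeta,z)\in E$ and $\operatorname{Im}\zeta$ is at distance $t$ from the given interval, then $z\ge\max(1,t^2)/s$. Integrating $dz/z^3$ first, we obtain
\[
\int_N m\le\frac{s^2\lambda}{2}\left(h+2\int_0^\infty\min(1,t^{-4})\,dt\right)=\frac{s^2\lambda}{2}\left(h+\tfrac83\right).
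\]
Divide the inequality $\int_Ne\le24\int_Nm$ by $s^2$, and let $s\to\infty$.
\end{proof}

\section{Sweepouts}\label{sec:sweepouts}

We keep the manifold $N$ and the horocusp $C$ of the previous section. Our goal is to produce many simplices of large weight.

\begin{define}
A simplex $\sigma$ of arcs is \emph{heavy} if
\[
W(\sigma)\ge\frac{\lambda^2}{6\pi\,|\chi(F)|}.
\]
A \emph{heavy chain} is a finite sequence of heavy simplices in which consecutive terms share an arc.
\end{define}

A \emph{decorated structure} $X$ on $F$ is a finite-area hyperbolic metric together with a horocycle at each puncture. Let $\lambda_X$ be the length of the horocycle at $p$. For distinct parabolic points $v,w$, let $\delta_X(v,w)$ be the signed distance between their horoballs. Set $\Lambda_X=e^{\delta_X/2}$ and $r_X=1/\Lambda_X$.

Divide the universal cover of $X$ into Voronoi cells, using only the horoballs over $p$. Let $\sigma(X)$ be the set of arcs whose lifts join two cells that share an edge. This is the standard dual arc system; compare \cite{BE,Penner87}.

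\begin{lemma}\label{lem:ford}
For every decorated structure $X$, the following hold.
\begin{enumerate}
\item $\sigma(X)$ is a simplex, containing every shortest arc from $p$ to $p$.
\item $\sigma(X)\subset\sigma(X')$ for all $X'$ sufficiently close to $X$.
\item $\sum_{a\in\sigma(X)}r_X(a)^2\ge\lambda_X^2/(6\pi\,|\chi(F)|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place a horoball over $p$ at $\infty$, with boundary at height $1$. The points equidistant from it and from the horoball at $w$ form the semicircle with center $w$ and radius $r_X(\infty,w)$. So the cell of $\infty$ is the set of points above all of these semicircles. Modulo translation by $\lambda_X$, it is the Ford domain, which has finitely many sides and has area $2\pi|\chi(F)|$.

Each arc of $\sigma(X)$ accounts for exactly two sides, and is represented by the vertical rays above a pair of identified points. Thus these arcs are embedded and disjoint. The top of a largest semicircle lies above all the other semicircles. This proves (1).

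For (2), shrink the horoballs so that they are far from the Voronoi edges; this does not change the cells. Take a small disk about an interior point of the edge between the cells of $v$ and $w$. On this disk, all other horoballs over $p$ are farther away than those at $v$ and $w$, by a definite margin. The difference of the distances to $v$ and $w$ takes both signs. Nearby structures are related to $X$ by nearly isometric maps preserving the horoballs, so both conditions persist.

For (3), suppose that the $i$th side has radius $r_i$ and subtends an angle $\theta_i\le\pi$. The area above it is $\theta_i$, and its horizontal extent is at most $2r_i\sin(\theta_i/2)$. By calculus, $4\sin^2(\theta/2)\le\frac32\theta$ for $\theta\geq 0$. The Cauchy--Schwarz inequality gives
\[
\lambda_X^2\le\Big(\sum_i r_i^2\Big)\Big(\frac32\sum_i\theta_i\Big)
=\Big(2\sum_{a\in\sigma(X)}r_X(a)^2\Big)\cdot3\pi\,|\chi(F)| . \qedhere
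\]
\end{proof}

Choose horocusps in $N$ at the remaining punctures of $F$. We can then define $\delta$ and $\Lambda=e^{\delta/2}$ in $N$, for every pair of distinct parabolic points of the Fuchsian group $\Gamma$. If the horoball at $v$ is normalized to be $\{z\ge1\}$, then the base points of two other horoballs satisfy
\begin{equation}\label{eq:corner}
|x-y|=\frac{\Lambda(x,y)}{\Lambda(v,x)\,\Lambda(v,y)} .
\end{equation}
The same formula holds in dimension two.

\begin{lemma}\label{lem:dominate}
Suppose that $F$ is divided into ideal triangles and quadrilaterals. Let $X$ be a decorated structure with $\Lambda_X=\Lambda$ on the edges, and $\Lambda_X\ge\Lambda$ on the diagonals of the quadrilaterals. Then $\sigma(X)$ is heavy.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ford}(3), it is enough to show that $\lambda_X\ge\lambda$ and that $\delta_X(v,w)\ge\delta(v,w)$ for all $v,w$. For the first inequality, apply \eqref{eq:corner} to each corner at $p$. This shows that the horocycle of $X$ is at least as long as a polygonal longitude on $\bdy C$.

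For the second, use the hyperboloid model. Represent the horoballs of $X$ and $N$ by null vectors $\check v$ and $\hat v$, so that the signed distance from $x$ to a horoball is $\beta_v(x)=\log(-\langle x,\check v\rangle)$, and likewise for $\hat v$. Then $-\langle\check v,\check w\rangle=2\Lambda_X(v,w)^2$ and $-\langle\hat v,\hat w\rangle=2\Lambda(v,w)^2$. On each lifted edge $[v,w]$, define
\[
\Phi(s\check v+t\check w)=s\hat v+t\hat w\qquad(s,t\ge0).
\]
This maps the edge isometrically to a geodesic of $\HH^3$.

Suppose that $x$ and $y$ are points or vertex vectors on the boundary of one cell. Expanding the inner products and using the hypothesis gives $-\langle\Phi x,\Phi y\rangle\le-\langle x,y\rangle$. Hence, within a cell, $\Phi$ increases neither the distance between two boundary points nor the signed distance from a boundary point to a vertex.

If a geodesic $[v,w]$ crosses no edge, then it is an edge or a diagonal, and there is nothing to prove. Otherwise it crosses edges at points $x_1,\dots,x_n$, and
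\begin{align*}
\delta_X(v,w)&=\beta_v(x_1)+\sum_i\operatorname{dist}(x_i,x_{i+1})+\beta_w(x_n)\\
&\ge\beta_v(\Phi x_1)+\sum_i\operatorname{dist}(\Phi x_i,\Phi x_{i+1})+\beta_w(\Phi x_n)\ \ge\ \delta(v,w). \qedhere
\end{align*}
\end{proof}

By Penner \cite{Penner87}, the values of $\Lambda_X$ on the edges of an ideal triangulation $\tau$ are global coordinates on the space of decorated structures. Let $X_\tau$ be the structure with $\Lambda_{X_\tau}=\Lambda$ on $\tau$. Its metric is that of the surface in $N$ pleated along $\tau$.

\begin{prop}\label{prop:chain}
For any ideal triangulations $\tau$ and $\tau'$, there is a heavy chain from $\sigma(X_\tau)$ to $\sigma(X_{\tau'})$.
\end{prop}

\begin{proof}
Any two ideal triangulations are connected by diagonal exchanges \cite{Hatcher}. So we may assume that $\tau'$ is obtained from $\tau$ by replacing $e$ with $e'$, in a quadrilateral with consecutive sides $s_1,\dots,s_4$. Set
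\[
K=\Lambda(s_1)\Lambda(s_3)+\Lambda(s_2)\Lambda(s_4).
\]
By \eqref{eq:corner} and the triangle inequality in $\CC$, we have $\Lambda(e)\Lambda(e')\le K$.

Starting from $X_\tau$, increase the coordinate $\Lambda_X(e)$ from $\Lambda(e)$ to $K/\Lambda(e')$, keeping the others fixed. Along this path, the Ptolemy relation gives $\Lambda_X(e)\Lambda_X(e')=K$. So the path ends at $X_{\tau'}$, and $\Lambda_X\ge\Lambda$ on both diagonals throughout. By Lemma~\ref{lem:dominate}, each $\sigma(X)$ along the path is heavy.

Call two points of the path equivalent if their simplices are joined by a heavy chain. By Lemma~\ref{lem:ford}(2), the equivalence classes are open. Hence there is only one class.
\end{proof}

\section{Lower bound: fibered manifolds}\label{sec:fibered}

We first combine the last two sections into an estimate that holds in any $N$.

\begin{theorem}\label{thm:chain}
Let $\sigma^0,\dots,\sigma^n$ be a heavy chain. Suppose that the heights of all ends of its arcs lie in an interval of length $h$. Then, for $a\in\sigma^0$ and $b\in\sigma^n$,
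\[
d(a,b)\le\frac{72\,|\chi(F)|}{\lambda}\left(h+\tfrac83\right).
\]
\end{theorem}

\begin{proof}
Let $k=d(a,b)$, and let $D_i$ be the least distance from $a$ to an arc of $\sigma^i$. Then $D_0=0$ and $D_n\ge k-1$. Since consecutive simplices share an arc, $|D_{i+1}-D_i|\le1$. So for each $j=0,\dots,k-1$ we may choose a simplex $\sigma_j$ of the chain at distance exactly $j$ from $a$. These form a graded sequence of heavy simplices. By Proposition~\ref{prop:area},
\[
\frac{k\,\lambda^2}{6\,|\chi(F)|}\le12\,\lambda\left(h+\tfrac83\right). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cusp $C$ lifts homeomorphically to $M_\psi$. Let $N$ be the infinite cyclic cover of $M_\psi$, with horocusps lifted from $M_\psi$. A generator of the deck group carries the geodesic representing an arc $a$ to the one representing $\psi a$. It changes the heights of all ends by the same amount, $\pm\height(\bdy C)$. In particular $\psi$ preserves heaviness, and $\sigma(X_{\psi\tau})=\psi\,\sigma(X_\tau)$ for every triangulation $\tau$.

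Fix $\tau$ and an arc $a\in\sigma(X_\tau)$. Proposition~\ref{prop:chain} gives a heavy chain from $\sigma(X_\tau)$ to $\psi\,\sigma(X_\tau)$. The heights of its ends lie in an interval of some finite length $B$. Concatenate its images under $1,\psi,\dots,\psi^{k-1}$. Theorem~\ref{thm:chain} gives
\[
d(a,\psi^ka)\le\frac{72\,|\chi(F)|}{\lambda}\left(k\cdot\height(\bdy C)+B+\tfrac83\right).
\]
Dividing by $k$ and letting $k\to\infty$ proves the bound on height. Multiplying by $\lambda$ gives the bound on area. The last assertion follows from \eqref{eq:lambda}.
\end{proof}

\section{Lower bound: quasi-Fuchsian manifolds}\label{sec:qf}

The only additional input is \cite[Proposition 8.1]{FS}. It provides ideal triangulations $\tau_\pm$ such that every shortest arc on the surface pleated along $\tau_\pm$ is within distance $1$ of $\Delta_\pm(N)$.

\begin{proof}[Proof of Theorem~\ref{thm:qf}]
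Let $a_\pm$ be shortest arcs on $X_{\tau_\pm}$, so that
\[
d(a_-,a_+)\ge d_\arc(N,p)-2 .
\]
By Lemma~\ref{lem:ford}(1), $a_\pm\in\sigma(X_{\tau_\pm})$. Join these two simplices by a heavy chain. Every geodesic arc from cusp to cusp lies in the convex core. So Theorem~\ref{thm:chain} applies with $h=\height(\bdy C\cap\core(N))$, and gives
\[
h\ge\frac{\lambda\,d_\arc(N,p)}{72\,|\chi(F)|}-\frac{2\lambda}{72\,|\chi(F)|}-\frac83 .
\]
The bounds \eqref{eq:lambda} hold for $N$ as well. Thus the last two terms have total size less than $3$, and the area $\lambda h$ is at least $h$.
\end{proof}

\section{Covers and the arc complex}\label{sec:covers}

We follow the argument of \cite[Section 9]{FS}, comparing heights in place of areas.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
We may assume that $n\ge2$. By \cite[Lemma 9.2]{FS}, there is a quasi-Fuchsian manifold $M\cong S\times\RR$ such that $a$ and $b$ are the unique shortest arcs on the two boundary surfaces of its convex core. Let $N\cong\Sigma\times\RR$ be the corresponding cover. The lifts $\alpha$ and $\beta$ are shortest on the boundary of $\core(N)$, so $d_\arc(N,p)\le d(\alpha,\beta)$.

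The maximal cusp of $M$ lifts to the maximal cusp of $N$, and the two cusp annuli in the convex cores have the same height $h$. Set $x=|\chi(\Sigma)|=n|\chi(S)|$. Apply Theorem~\ref{thm:qf} to $M$, and the upper bound of \cite[Theorem 1.7]{FS} to $N$. This gives
\[
\frac{d(a,b)}{72\,|\chi(S)|}-3<h<3x\,d(\alpha,\beta)+2\log x+5 .
\]
Now divide by $3x$, and note that $(2\log x+8)/(3x)<2$ for $x\ge2$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section $F$ has genus $g$ and one puncture, and $n=|\chi(F)|=2g-1$.

\subsection{The lower bounds}

Define $\width(\psi)=\height(\bdy C)/\lambda$. This ratio does not depend on the size of the cusp. Let $\AC$ be the graph of arcs and curves in $F$, with edges given by disjointness. It contains the $1$--skeleton of $\arc(F,p)$, so $\dbar_{\AC}\le\dbar_\arc$.

We first find a map of small width. As in the work of Aougab and Taylor \cite{AT}, we twist along curves that fill $F$ with about $n$ intersections.

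\begin{lemma}\label{lem:origami}
For $g\ge2$, there is a pseudo-Anosov map $\varphi$ of $F$ with $\width(\varphi)\le6/n$ and $\dbar_{\AC}(\varphi)\ge1$.
\end{lemma}

\begin{proof}
Take unit squares indexed by $\ZZ/n$. Glue square $i+1$ to the right of square $i$, and square $-i$ above square $i$. The commutator of these permutations is $i\mapsto i\pm2$, which is an $n$--cycle. So there is one vertex. Removing it gives $F$, as an $n$--fold cover of the punctured torus.

There is a single horizontal cylinder, of circumference $n$. The vertical cylinders have circumference $1$ or $2$. Hence both factors of
\[
A=\begin{pmatrix}1&n\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
lift to affine multi-twists of $F$. Let $\varphi$ be the resulting lift of $A$. On inverse slopes $x=\Delta_{\rm horiz}/\Delta_{\rm vert}$, the action is $A(x)=n+x/(2x+1)$.

In the Farey graph, $0$ and $A(0)=n$ are both adjacent to $\infty$. So $\dbar_\arc(A)\le2$ on the punctured torus. Theorem~\ref{thm:FS} and \eqref{eq:lambda} give $\width(A)\le6$. The cover $M_\varphi\to M_A$ multiplies the longitude by $n$ and preserves the height. Thus $\width(\varphi)\le6/n$.

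Pull each vertex $c$ of $\AC$ tight in the flat metric, to a chain of saddle connections. For the core of a cylinder, use a boundary component. Let $S(c)$ be the set of inverse slopes that occur. The saddle connections of adjacent vertices do not cross transversely. A saddle connection of finite inverse slope traverses the horizontal cylinder, and two such traversals must cross if their inverse slopes differ by more than $n$.

Let $I=[0,\infty]$, so that $A(I)=[n,n+\frac12]$. By the previous paragraph, if $c$ and $c'$ are adjacent and $S(c')$ meets $A(I)$, then $S(c)\subset I$. By equivariance, if $S(c')$ meets $A^{j+1}(I)$, then $S(c)\subset A^j(I)$. Let $a$ and $b$ be saddle connections of inverse slopes $-1$ and $1$. Induction gives $d_{\AC}(a,\varphi^kb)>k$, so $\dbar_{\AC}(\varphi)\ge1$.
\end{proof}

Lemma~\ref{lem:origami} already shows that Theorem~\ref{thm:main} is sharp in its form involving $\lambda$. To obtain Theorem~\ref{thm:sharp}(1), we modify a high power of $\varphi$ so that $\lambda$ becomes bounded. We use three known results, for $g\ge2$.

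\begin{enumerate}
\item[(a)] The graph $\AC$ is quasi-isometric to the curve complex. So it is Gromov hyperbolic, its loxodromic mapping classes are the pseudo-Anosov ones, and its boundary is the space of ending laminations \cite{MM,Klarreich}. The two fixed points of a pseudo-Anosov map are the ending laminations of its fiber group.
\item[(b)] Taking ending laminations is a homeomorphism from the space of marked, doubly degenerate surface groups, with the algebraic topology, to the space of pairs of distinct ending laminations. This form of the Brock--Canary--Minsky ending lamination theorem is proved in \cite[Section 6]{LS}.
\item[(c)] If the two ending laminations have sufficiently distant projections to the annulus about a curve $\gamma$, then $\gamma$ has length less than $1$ in the manifold. This follows from \cite[Theorem B]{Minsky}, since curves of bounded length accumulate on the ending laminations.
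\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
For $g=1$, the upper bounds of Theorem~\ref{thm:FS} suffice. Let $g\ge2$. Take $\varphi$ from Lemma~\ref{lem:origami}, with attracting and repelling points $\nu^\pm\in\bdy\AC$.

Let $\gamma_1,\gamma_2$ be non-isotopic curves that bound a pair of pants with $p$. Let $\theta$ be a high power of the product of the Dehn twists about them. The annular projections of $\nu^-$ and $\theta\nu^+$ to each $\gamma_i$ are far apart. So $\theta\nu^+\ne\nu^-$. By (c), both $\gamma_i$ have length less than $1$ in the manifold with ending laminations $\nu^-$ and $\theta\nu^+$. Set $\psi_k=\theta\varphi^k$.

\emph{Translation distance.} Fix an oriented arc $a$. The sequence
\[
\dots,\varphi^{-2}a,\ \varphi^{-1}a,\ a,\ \theta a,\ \theta\varphi a,\ \theta\varphi^2a,\dots
\]
is a quasi-geodesic in $\AC$, because $\theta\nu^+\ne\nu^-$. Concatenate the $\psi_k$--translates of the segment
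\begin{equation}\label{eq:segment}
\varphi^{-k}a,\ \dots,\ \varphi^{-1}a,\ a,\ \theta a=\psi_k(\varphi^{-k}a).
\end{equation}
The result is a $k$--local quasi-geodesic, with constants independent of $k$. For large $k$, it is therefore a uniform quasi-geodesic. So $\psi_k$ is pseudo-Anosov, and
\begin{equation}\label{eq:translation}
\dbar_\arc(\psi_k)\ge\dbar_{\AC}(\psi_k)\ge k-O(1).
\end{equation}
Moreover, the fixed points of $\psi_k$ converge to $\nu^-$ and $\theta\nu^+$. The fixed points of the conjugate $\varphi^i\psi_k\varphi^{-i}$ converge to $\nu^-$ and $\nu^+$ as $i$ and $k-i$ both tend to infinity.

\emph{Longitude.} By (b), both $\gamma_i$ have length less than $1$ in $M_{\psi_k}$, for large $k$. Normalize the maximal cusp to lift to $\{z\ge1\}$. Then $\gamma_1$ and $\gamma_2$ are represented by matrices $G$ and $GB$, where $B$ is a translation of length $\lambda$. The lower left entry $c$ of $G$ satisfies $|c|\ge1$, because the cusp has embedded interior. Hence
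\begin{equation}\label{eq:short}
\lambda\le|c|\,\lambda=|\tr(GB)-\tr(G)|\le4\cosh(1/2)<4.6 .
\end{equation}

\emph{Width.} For an oriented arc $b$, let $y(b)$ be the height of its terminal end divided by $\lambda$. The quantity $|y(b)-y(b')|$ depends continuously on the marked group. In the fiber group of a pseudo-Anosov map $\psi$, we have $\width(\psi)=|y(\psi b)-y(b)|$ for every $b$.

Thus $\width(\psi_k)$ is at most the sum of the changes in $y$ along the $k+1$ steps of \eqref{eq:segment}. The ends of disjoint arcs differ in height by less than $3n$ \cite[Lemma 4.3]{FS}. So each change is bounded independently of $k$. The change from $\varphi^{-i}a$ to $\varphi^{-i+1}a$ equals $|y(\varphi a)-y(a)|$, computed in the fiber group of $\varphi^i\psi_k\varphi^{-i}$. By (b), this tends to $\width(\varphi)$ as $i$ and $k-i$ tend to infinity. Therefore
\[
\width(\psi_k)\le 6k/n+o(k).
\]

Finally, the height of the cusp is $\lambda\cdot\width(\psi_k)$, and its area is $\lambda^2\cdot\width(\psi_k)$. By \eqref{eq:translation} and \eqref{eq:short}, the map $\psi_k$ satisfies both inequalities when $k$ is large.
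\end{proof}

\subsection{The upper bounds}

Here it is enough to make $\dbar_\arc$ of order $1/g^2$. We adapt the examples of Penner \cite{Penner91}, which Gadre and Tsai \cite{GT} used for the same purpose in the curve complex.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Arrange $g$ handles symmetrically about an axis, and let $R$ be the rotation of order $g$. Put the puncture $p$ at one of the two fixed points. The surface is a union of sectors $Y_i=R^iY_0$, each of which contains one handle and an essential arc from $p$ to $p$.

Let $a_0,b_0\subset Y_0$ be a meridian and a longitude of the handle. Let $c_0\subset Y_0\cup Y_1$ be the standard curve that meets $b_0$ and $Rb_0$ once each. The translates of $a_0$ and $c_0$ are disjoint, and together with the translates of $b_0$ they fill $F$. Set
\[
f=T_{a_0}T_{b_0}^{-1}T_{c_0},\qquad \psi=R^2f ,
\]
where $T$ denotes a Dehn twist. Since $g$ is odd, $\psi^g$ is a product of all the conjugates of $f$ by powers of $R$. So $\psi$ is pseudo-Anosov, by Penner's construction \cite{Penner88}.

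Consider a proper block $Y_i\cup\dots\cup Y_j$ of consecutive sectors, with integer indices. The map $f$ carries it into the same block, enlarged by one sector on the left if $i\equiv1$, and by one sector on the right if $j\equiv0\pmod g$. Then $R^2$ adds $2$ to both indices.

Start with the block $Y_0$, and apply $\psi$ a total of $k$ times. At each step, $i$ increases by $1$ or $2$, and $j$ increases by $2$ or $3$. So there are at most $2k/g+1$ enlargements on the left and $3k/g+1$ on the right. For $k=\lfloor g(g-4)/5\rfloor$, the block therefore never has more than $g-1$ sectors.

Let $a\subset Y_0$ be an arc. Some sector contains an arc that is disjoint from $\psi^ka$, and is disjoint from or equal to $a$. Hence $d(a,\psi^ka)\le2$. For $g\ge27$ we have $k\ge g^2/6$, and so
\[
\dbar_\arc(\psi)\le 2/k\le12/g^2<48/n^2 .
\]
Every slope on $\bdy C$ has length at least $1$. Thus $\area(\bdy C)\ge\sqrt3/2>n^2\,\dbar_\arc(\psi)/56$. Dividing by $\lambda\le6n$ gives the bound on height.
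\end{proof}

\end{document}
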